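\documentclass[aps,prd,a4paper,onecolumn,amsmath,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{A stable unification of inflation, dark energy and dark matter with exotic fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guendelman and Herrera have proposed that, in a scale invariant two measures theory, fermions created after inflation lower the inflationary plateau to the dark energy scale and also supply the dark matter. We determine when this can happen stably, without adding anything to their action. The answer depends on the couplings $b$ and $k<0$ of the Riemannian measure to the curvature and to the fermion kinetic term. The dark energy state used so far has $c_s^2\to-1/2$. For $k\le -b$, which includes the original choice, no stable and causal cold state connected to the inflationary vacuum lowers the plateau by more than one ninth. For $-b<k<0$ we construct a branch that is connected to the vacuum and is stable and causal in relativistic kinetic theory. On it, a single homogeneous fermion gas provides both dark components. Taking the outcome of particle production as initial data, we follow the solution from inflation to the present with explicit bounds. The late expansion agrees with $\Lambda$CDM up to a relative error $6\sqrt\delta$ in $H^2$, and $0\le c_s^2<3\sqrt\delta$, where $\delta$ measures the difference between the couplings of the fermion kinetic and mass terms. The hierarchy between the two vacuum energies remains an input.
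\end{abstract}
\maketitle

\section{Introduction}

The universe accelerates today \cite{accel} and very probably did so at its beginning \cite{inflation}, at energy densities that may differ by more than a hundred orders of magnitude. Quintessential inflation attributes both epochs to one scalar field and joins them by a period of kinetic energy domination, or kination \cite{QI}. It is natural to ask whether dark matter (DM) can be part of the same mechanism as inflation and dark energy (DE).

Fermions with a density dependent mass are one way to link the two dark components \cite{FNW}, but they face a general obstacle. A non-relativistic gas coupled to a scalar that follows the minimum of its effective potential has a negative squared sound speed $c_s^2$, and it fragments \cite{AZK,BFT}. A positive $c_s^2$ is not enough either, since a barotropic fluid that acts as both DM and DE spoils the matter power spectrum unless its pressure is almost constant \cite{Sandvik}. Unified fluids with zero sound speed are known, but they are built from constrained scalar fields \cite{silent}.

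The Two Measures Theory \cite{TMT} offers another route. It uses a metric independent volume element $\Phi$ together with $\sqrt{-g}$, and the ratio $\chi=\Phi/\sqrt{-g}$ is fixed algebraically by the matter fields. Guendelman and Kaganovich showed that fermion masses then depend on $\chi$, and that a dilute gas can drive $\chi$ to a pole of the mass, $\chi\to-k$, where it behaves as DE \cite{GK06}. Later they found $\Lambda$CDM-like and phantom-like backgrounds in a model with no scalar field \cite{GK12}. There the solutions end on the fermion vacuum, whose energy is made small by a large coupling $b$.

Guendelman and Herrera \cite{GH} joined the pole state to inflation. In their scenario the inflaton leaves a plateau, fermions are created, and the inflaton returns to the plateau, whose height the fermions have reduced to the DE scale. The DM consists of the same fermions in a separate, dense phase. The stages were studied one at a time, and structure formation was left as an open question. A subsequent model of a matter dependent potential uses two scalars and dust in place of the fermions \cite{GHL}.

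Here we turn the scenario of Ref.~\cite{GH} into one continuous and stable solution, and we find the range of $k<0$ in which this is possible. We show that it is impossible for $k\le-b$, and in particular for the values $b\sim1$, $|k|\sim10^{119}$ of Ref.~\cite{GH}. For every ratio $-1<k/b<0$ we give an open set of the remaining parameters for which it works. The new solution lies near a \emph{maximum} of the fermion mass, next to the pole. This is allowed because $\chi$ does not propagate, and it reverses the sign of $c_s^2$ found in Refs.~\cite{AZK,BFT}. The DE density is essentially the one proposed in Ref.~\cite{GH}, and the DM is now the same gas in the same phase. Like Ref.~\cite{GH}, we treat the fermions in the mean field approximation and do not compute their production.

Section \ref{gen} sets up the model and derives the sound speed. Section \ref{inf} follows the scalar field through inflation and its end. Section \ref{de} contains the obstruction for $k\le-b$, the stable branch and the return to the plateau. Section \ref{dm} treats the DM and gives a numerical example, and Section \ref{conc} discusses what remains open. The Einstein frame action is derived in Appendix \ref{app}. We set $c=\hbar=8\pi G=1$.

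\section{General description}\label{gen}

The action of Refs.~\cite{GK06,GH} is
\begin{eqnarray}
S&=&\int d^4x\,\Big\{e^{\lambda\phi/2}(\Phi+b\sqrt{-g})\Big[-\frac12{\cal R}(\omega,e)+\frac12g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}\Big]
-e^{\lambda\phi}(\Phi V_1+\sqrt{-g}\,V_2)+\sqrt{-g}\,L_{em}\nonumber\\
&&\qquad+\,e^{\lambda\phi/2}(\Phi+k\sqrt{-g})L_{kin}-e^{3\lambda\phi/4}(\Phi+h\sqrt{-g})\sum_i\mu_i\overline\Psi_i\Psi_i\Big\}.\label{action}
\end{eqnarray}
Here $\Phi$ is the Jacobian density of four measure scalars, ${\cal R}$ is the first order curvature scalar, $L_{em}$ is the Maxwell Lagrangian and $L_{kin}$ is the symmetrized Dirac kinetic term. The exponent $2\alpha\phi/M_p$ of Ref.~\cite{GH} is our $\lambda\phi$, so that $\alpha=1$ corresponds to $\lambda\simeq0.4$. We give all species the same $h$, which covers the single species used for the late universe in Ref.~\cite{GH}. We stay throughout in the parameter range of that paper,
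\begin{equation}
b>0,\qquad k<0,\qquad V_1>0,\qquad bV_1/2<V_2<bV_1,\qquad M^4>0,\label{range}
\end{equation}
where $M^4$ is the integration constant that breaks scale invariance.

In the Einstein frame (Appendix \ref{app}), the theory is general relativity with a canonical scalar $\phi$, canonical fermions and an auxiliary field $\chi$. The potential and the masses are
\begin{equation}
U=\frac{\chi\,(V_1+M^4e^{-\lambda\phi})+V_2}{(\chi+b)^2},\qquad
m_i=\frac{\mu_i(\chi+h)}{(\chi+k)(\chi+b)^{1/2}}.\label{Um}
\end{equation}
We trade $\chi$ and $\phi$ for the positive variables
\begin{equation}
z=\frac{b-k}{\chi+b},\qquad X=\frac{M^4e^{-\lambda\phi}}{b-k},
\end{equation}
and introduce the constants
\begin{equation}
\Lambda=\frac{V_1}{b-k},\qquad\beta=\frac{b}{b-k},\qquad\delta=\frac{k-h}{b-k},\qquad
\xi=1-\frac{V_2}{bV_1},\qquad\varepsilon=\beta\xi .
\end{equation}
The range (\ref{range}) gives $0<\beta<1$ and $0<\xi<1/2$, and $k>-b$ is equivalent to $\beta>1/2$. With $m_{0i}=\mu_i/\sqrt{b-k}$, Eq.~(\ref{Um}) becomes
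\begin{equation}
U=\Lambda z(1-\varepsilon z)+Xz(1-\beta z),\qquad m_i=m_{0i}F(z),\qquad F=\sqrt z\,(1-\theta),\label{UF}
\end{equation}
where $\theta=\delta u$ and $u=z/(1-z)$. The pole $\chi=-k$ is at $z=1$, and $\chi+k>0$ means $z<1$. Completing the square,
\begin{equation}
U=V-Q(z-z_0)^2,\qquad Q=\varepsilon\Lambda+\beta X,\qquad z_0=\frac{\Lambda+X}{2Q}>\frac1{2\beta},\qquad V=Qz_0^2 .\label{square}
\end{equation}

We describe the fermions by phase space densities $f_i(\bm p)\ge0$ and energies $E=(p^2+m_i^2)^{1/2}$. The symbol $\int$ will stand for $\sum_i\int d^3p$. The energy density and the trace of the canonical energy-momentum tensor are
\begin{equation}
\rho_f=\int fE,\qquad T=\sum_im_i\langle\overline\Psi{}'_i\Psi'_i\rangle=\int f\,\frac{m^2}{E},
\end{equation}
with $\Psi'_i$ the Einstein frame spinors. The equation of the auxiliary field is $\partial_z(U+\rho_f)=0$ at fixed $f$, that is,
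\begin{equation}
zU_{,z}=\sigma T,\qquad \sigma\equiv-\frac{zF_{,z}}{F}=B-\frac12,\qquad B\equiv\frac{\theta(1+u)}{1-\theta}.\label{con}
\end{equation}
This is the constraint of Refs.~\cite{GK06,GH}, whose function $Z$ equals $-\sigma$. Without fermions it gives $z=z_0$ and $U=V$.

Stability is decided by second derivatives. From $zu_{,z}=u(1+u)$ we get $zB_{,z}=B(1+2u+B)$, and hence
\begin{equation}
\frac{z^2F_{,zz}}{F}=-\frac14-B(1+2u),\qquad
\frac{z^2(F^2)_{,zz}}{2F^2}=B\,[B-2(1+u)]=\frac{\theta(1+u)^2(3\theta-2)}{(1-\theta)^2}.\label{second}
\end{equation}
Differentiating $E$ twice then gives
\begin{equation}
D\equiv-\partial_z^2(U+\rho_f)=D_0+\int f\,\frac{E_{,z}^2}{E},\qquad
z^2D_0=2Qz^2-TB\,[B-2(1+u)].\label{D}
\end{equation}

For a cold gas of number density $n$ at fixed $\phi$ we have $T=n|m|$ and $\rho=U+T$. The constraint gives $d\rho/dn=|m|$, so the pressure is $P=-U$, as in Ref.~\cite{GK12}. Differentiating the constraint gives $dz/dn=|m|_{,z}/D$. The sound speed $c_s^2=dP/d\rho=d\ln|m|/d\ln n$ is therefore
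\begin{equation}
c_s^2=\frac{T\sigma^2}{z^2D_0+T\sigma^2}=\frac{\sigma^2}{\frac14+B(1+2u)+2Qz^2/T}.\label{cs}
\end{equation}

\section{Inflation}\label{inf}

No fermions are present during inflation, so $\phi$ moves in the potential $V$. In terms of $y=X/(\xi\Lambda)\propto e^{-\lambda\phi}$,
\begin{equation}
V=V_0\,\frac{(1+\xi y)^2}{1+y},\qquad V_0=\frac{\Lambda}{4\varepsilon}=\frac{V_1^2}{4(bV_1-V_2)},\qquad
\frac{V_{,\phi}}{V}=\lambda\,\frac{y}{1+y}\,\frac{1-2\xi-\xi y}{1+\xi y}.\label{V}
\end{equation}
There is a plateau of height $V_0$ at $y\ll1$, a minimum $4\xi(1-\xi)V_0=V_2/b^2$ at $y_m=1/\xi-2$, and an exponential wall beyond it.

The exit from inflation restricts $\lambda$. In a flat universe, with a prime on $\phi$ denoting $d/d\ln a$,
\begin{equation}
\phi''=-\Big(3-\frac{\phi'^2}{2}\Big)\Big(\phi'+\frac{V_{,\phi}}{V}\Big),\qquad-\frac{\dot H}{H^2}=\frac{\phi'^2}{2}.
\end{equation}
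By Eq.~(\ref{V}), $|V_{,\phi}/V|<\lambda$ everywhere. If $\lambda\le\sqrt2$, a solution that starts in slow roll therefore keeps $|\phi'|<\lambda$ and never stops accelerating. This applies to the value $\alpha=1$ of Ref.~\cite{GH}, where the end of inflation was obtained from a truncated potential. For our construction we take $\lambda\ge8$ and $\xi\le10^{-2}$.

For $y,\xi\ll1$ the slow roll parameters are $\epsilon_V\simeq\lambda^2y^2/2$ and $\eta_V\simeq-\lambda^2y$, and the number of remaining $e$-folds is $N\simeq1/(\lambda^2y)$. To leading order in $1/N$ we obtain the usual plateau predictions
\begin{equation}
n_s=1-\frac2N,\qquad r=\frac{8}{\lambda^2N^2},\qquad{\cal P}_R=\frac{\lambda^2N^2V_0}{12\pi^2}.\label{obs}
\end{equation}

We now show that the field overshoots the minimum and climbs far up the wall. Let $K=\dot\phi^2/2$ and $\rho_\phi=K+V$, and start on the plateau with $\dot\phi<0$ and $\rho_\phi<V_0$. From $\dot\rho_\phi=-3H\dot\phi^2$ and $3H^2=\rho_\phi$ we have $|d\ln\rho_\phi/d\phi|\le\sqrt6$, or
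\begin{equation}
\left|\frac{d\ln\rho_\phi}{d\ln y}\right|\le\nu\equiv\frac{\sqrt6}{\lambda}<0.307 .\label{loss}
\end{equation}
The field cannot stop before $y_m$, because $a^3\dot\phi$ decreases while $V_{,\phi}>0$. At $y=1$ it has $\rho_\phi>V_0/2$, and so $\rho_\phi>V_0y^{-\nu}/2$ for the rest of its outward motion. At the minimum this gives $\rho_\phi/V>\xi^{\nu-1}/8>3$. Inflation has thus ended, and the field passes the minimum and stops on the wall at some $y_t$. For $y>y_m$ we have $\xi y>1/2$ and hence $V<9\xi^2yV_0$. Setting $V=\rho_\phi$ gives $y_t^{1+\nu}>1/(18\xi^2)$.

On the wall, for $\beta>1/2$ and $X\ge\Lambda$, Eq.~(\ref{square}) gives $X/4<V<2X$. Since $V(y_t)<V_0$, the turning point obeys
\begin{equation}
\frac1{18}\,\xi^{-(1-\nu)/(1+\nu)}<\frac{X_t}{\Lambda}<\frac1\varepsilon .\label{turn}
\end{equation}
On the way back, Eq.~(\ref{loss}) gives $\rho_\phi>(X/4)(X_t/X)^{1-\nu}$. This exceeds $3X$ once $X\le X_t/42$, and then $K>X$. Suppose also that $0<\delta<\beta-1/2$, and use $z_0<(\Lambda+X)/(2\beta X)$. We find that the returning field has
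\begin{equation}
\dot\phi>0,\quad K>X,\quad z_0<z_c\equiv\frac1{1+2\delta}\qquad\mbox{for}\qquad
\frac{(1+2\delta)\Lambda}{2\beta-1-2\delta}<X\le\frac{X_t}{42}.\label{window}
\end{equation}
By Eq.~(\ref{turn}) this window is very wide when $\xi$ is small. It lies on the wall, which is the only part of the trajectory where the coefficient $\chi+k$ of the fermion kinetic term is positive. We shall take the fermions to be created there.

\section{Dark energy from fermions}\label{de}

We begin with the limit $n\to0$ of a cold gas, with $X$ tending to a constant, possibly zero. The constraint reads $U_{,z}=-n|m|_{,z}$. It has no solution with $z\to0$, where the two sides have opposite signs. It has none with $z\to\infty$, where $U_{,z}$ diverges and $|m|_{,z}\to0$. At any other $z\neq1$ the slope $|m|_{,z}$ is bounded. The only possible limits are therefore the vacuum $z_0$ and, for $\delta\ne0$, the pole $z=1$.

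The pole is the DE state of Refs.~\cite{GK06,GH}. As it is approached, $|u|\to\infty$ and $B\simeq\sigma\simeq-u$, while $1/T=\sigma/(zU_{,z})=O(u)$ provided $z_0\ne1$. Equation (\ref{cs}) then gives
\begin{equation}
c_s^2\;\longrightarrow\;\lim_{|u|\to\infty}\frac{u^2}{-2u^2+O(u)}=-\frac12 .\label{half}
\end{equation}
A mode of physical wavenumber $q\gg H$ grows at the rate $q/\sqrt2$, whatever the couplings. This is the instability of Refs.~\cite{AZK,BFT}.

For $k\le-b$ no other state can take its place. In this range $\beta\le1/2$, so the vacuum has $z_0>1$ for every $\phi$. Consider a history that starts in this vacuum, with $z$ continuous and the energy density finite. If $\delta\neq0$, the value $z=1$ is never reached, since it would give $\rho_f=\infty$ whenever fermions are present. If $\delta=0$, then $\sigma=-1/2$ and the constraint gives $z\ge z_0$. In both cases $z>1$ at all times.

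Take then a cold state with $z>1$ and $0\le c_s^2\le1$, at a value of $\phi$ where $z_0\ge2$. If $\sigma=0$, we have $z=z_0$ and $\rho\ge V$. Otherwise Eq.~(\ref{cs}) requires $D_0\ge0$, that is,
\begin{equation}
2Qz^2\ge TB\Big(B+\frac{2}{z-1}\Big).\label{causal}
\end{equation}
For $\sigma>0$ we have $B>1/2$ and $\sigma\le B^2/2$, so that $2Qz(z_0-z)=\sigma T\le Qz^2$. Hence $0<z_0-z\le z_0/3$, and Eq.~(\ref{square}) gives $\rho>U\ge8V/9$.

For $\sigma<0$ put $s=-\sigma$ and $\tau=1-z_0/z\in(0,1)$. The constraint gives $T=2Qz^2\tau/s$, and therefore
\begin{equation}
\rho-V=Qz^2\tau\Big(\frac2s-\tau\Big),\qquad
\frac s\tau\ge\Big(s-\frac12\Big)\Big(s-\frac12-\frac2{z-1}\Big),
\end{equation}
where the second relation is Eq.~(\ref{causal}). Suppose that $\rho<V$. Then $\tau>2/s$, so $s>2$, and the left side of the inequality is smaller than $s^2/2$. But $z\ge2/(1-\tau)$ implies
$$
\frac2{z-1}\le\frac{2(1-\tau)}{1+\tau}<\frac{2(s-2)}{s+2}<\frac{s-2}{2},
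$$
so the right side exceeds $(s-\frac12)(s+1)/2>s^2/2$. This is a contradiction.

On the plateau $z_0\to1/(2\varepsilon)>1/\beta\ge2$, so the argument applies there. We conclude that \emph{for $k\le-b$, every cold state on the plateau that is connected to the vacuum and has $0\le c_s^2\le1$ satisfies}
\begin{equation}
\rho\ge\tfrac89\,V ,\label{nogo}
\end{equation}
\emph{for all $h$, $\mu_i$ and $n$.} For $k\le-3b$ we have $z_0>2$ everywhere, and the bound holds for all $\phi$. This includes the parameters of Ref.~\cite{GH}.

We therefore turn to $-b<k<0$. From now on we assume
\begin{equation}
\tfrac12<\beta<1,\qquad0<\delta<\min\big(\beta-\tfrac12,10^{-2}\big),\qquad\xi\le\min\big(\sqrt\delta,10^{-2}\big),\qquad\lambda\ge8,\label{par}
\end{equation}
with $\xi$ small enough that the window (\ref{window}) is not empty. The fermion momenta are arbitrary. A bar will denote a quantity computed with the same $f$ but with the constant masses $m_{0i}$.

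Consider the interval $0<z\le z_c$, on which $0<\theta\le1/2$ and $0<F<1$. There Eqs.~(\ref{second}) and (\ref{D}) give
\begin{equation}
D\ge D_0>0 .\label{concave}
\end{equation}
Thus $\partial_z(U+\rho_f)=U_{,z}-\sigma T/z$ is strictly decreasing. It is positive as $z\to0$, and at the other end $\sigma(z_c)=(1+\delta)/(2\delta)>0$. If $z_0<z_c$, then $U_{,z}(z_c)<0$, and the derivative is negative at $z_c$ for every $f$. For general $\phi$ we use $U_{,z}(z_c)\le\Lambda$, which follows from $2\beta z_c>1$, together with
\begin{equation}
T\ge F^2\overline T\ge z\overline T/4 .\label{Tbar}
\end{equation}
These give $\partial_z(U+\rho_f)\le\Lambda-\overline T/(8\delta)$ at $z_c$. Hence \emph{the constraint has exactly one root in $(0,z_c)$ whenever}
\begin{equation}
z_0<z_c\qquad\mbox{or}\qquad\overline T>8\delta\Lambda .\label{exist}
\end{equation}
The root depends smoothly on $\phi$ and $f$, because $D>0$. The first condition joins it continuously to the vacuum as fermions are created in the window (\ref{window}). The second keeps it in existence afterwards, wherever $\phi$ goes.

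To test this branch for stability, take an isotropic background with $f_{,E}\le0$ and perturb $f$, $z$ and $\phi$ by terms $\hat f,\hat z,\hat\phi\propto e^{i\bm q\cdot\bm x-i\omega t}$. We consider scales short enough that the background can be treated as constant, and leave out metric perturbations, which produce the ordinary gravitational growth. With $\bm v=\bm p/E$, the Vlasov equation, the scalar equation and the constraint give
\begin{equation}
\hat f=f_{,E}E_{,z}\frac{\bm q\cdot\bm v}{\bm q\cdot\bm v-\omega}\,\hat z,\qquad
(q^2+U_{,\phi\phi}-\omega^2)\hat\phi=-U_{,\phi z}\hat z,\qquad
D\hat z=U_{,\phi z}\hat\phi+\int E_{,z}\hat f .
\end{equation}
Modes with $\hat z=0$ have real frequencies. For the others, symmetrizing in $\bm p\to-\bm p$ yields
\begin{equation}
D+\frac{U_{,\phi z}^2}{q^2+U_{,\phi\phi}-\omega^2}+\int(-f_{,E})\,E_{,z}^2\,\frac{(\bm q\cdot\bm v)^2}{(\bm q\cdot\bm v)^2-\omega^2}=0,\label{disp}
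\end{equation}
where $U_{,\phi\phi}=\lambda^2Xz(1-\beta z)>0$. Apart from $D$, each term has the form $C/(A-\omega^2)$ with $A,C\ge0$. If $\omega^2<0$, the left side is positive. If $\omega^2$ is not real, all the imaginary parts have the same sign, so all the $C$ must vanish, which leaves $D=0$. Neither case is possible, so \emph{there is no growing mode}.

Nor is there a superluminal one. Let $q\to\infty$ with $\omega/q$ real and larger than one. The second term of Eq.~(\ref{disp}) drops out. Since $EE_{,z}$ does not depend on $\bm p$, an integration by parts turns the rest into
\begin{equation}
D_0=(q^2-\omega^2)\int\frac{f\,E_{,z}^2}{E\,(\omega-\bm q\cdot\bm v)^2},
\end{equation}
whose two sides have opposite signs. For a cold gas the same relation gives $\omega^2=c_s^2q^2$ with the sound speed (\ref{cs}).

Next we find the DE density on the branch. Suppose that $X\le\sqrt\delta\,\Lambda$ and $\overline T>8\delta\Lambda$. Then $0<\Lambda(1-2\varepsilon)-X\le U_{,z}\le3\Lambda/2$, and Eqs.~(\ref{con}) and (\ref{Tbar}) give
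\begin{equation}
0<\sigma\le6\Lambda/\overline T .\label{sig}
\end{equation}
The definition of $B$ can be written as $\delta u(1+u)=B(1-\theta)$. Since $B>1/2$ and $\theta<1/2$, it implies
\begin{equation}
1-z=\frac1{1+u}<2\sqrt\delta,\qquad\theta<\sqrt{\delta B},\qquad1+2u>\sqrt{2B/\delta}.\label{pin}
\end{equation}
We insert the first bound in Eq.~(\ref{UF}) and use $\varepsilon<\sqrt\delta$ and $0<Xz(1-\beta z)<X/2$. The result is
\begin{equation}
|U-\Lambda|<3\sqrt\delta\,\Lambda .\label{UDE}
\end{equation}
At every density above the threshold (\ref{exist}), the fermions thus replace the plateau $V_0$ by $\Lambda=4\varepsilon V_0$. To this accuracy $\Lambda$ coincides with the value $(V_2-kV_1)/(b-k)^2=\Lambda(1-\varepsilon)$ proposed in Ref.~\cite{GH}.

It remains to show that the evolution reaches such small $X$. We assume that by some time in the window (\ref{window}), where we set $a=1$, a small part of the scalar energy has become radiation and collisionless fermions. From then on $\rho_r\propto a^{-4}$, the $f_i$ are fixed functions of $ap$, and
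\begin{equation}
3H^2=K+U+\rho_f+\rho_r,\qquad\ddot\phi+3H\dot\phi=\lambda Xz(1-\beta z).\label{eom}
\end{equation}
Let $\overline\rho=\Lambda+\overline\rho_f+\rho_r$ be the density of the $\Lambda$CDM universe with the same particle content. Note that $a^4\overline\rho$ increases with $a$, while $\overline T$ decreases. Denote initial values by $K_1$ and $X_1$, and define $a_2$ and $a_3$ by $K_1a_2^{-6}=\overline\rho(a_2)$ and $\overline T(a_3)=8\delta\Lambda$. Our assumptions on the initial data are
\begin{equation}
\dot\phi>0,\qquad X_1\le K_1,\qquad1<a_2<a_3,\qquad\lambda X_1a_2^{-3\lambda/2}\le\sqrt\delta\,\Lambda .\label{data}
\end{equation}
The first two are supplied by Eq.~(\ref{window}). The last asks for a minimum duration of kination, and it holds if the converted fraction is small enough.

For $a<a_3$ the branch exists by Eq.~(\ref{exist}). The solution extends up to $a_3$, since $|\phi'|\le\sqrt6$ and the total energy density decreases. The force in Eq.~(\ref{eom}) lies between $0$ and $\lambda X/2$. Therefore $\Pi=a^3\dot\phi$ increases, $X$ decreases, and $K\ge K_1a^{-6}$.

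For $a\le a_2$ we also have $\overline\rho\le K$. As long as $X\le K$, it follows that $3H^2\le K+X/2+\overline\rho\le5K/2$, and so $\phi'\ge\sqrt{12/5}>3/2$. Then $d\ln(X/K)/d\ln a<6-3\lambda/2<0$, and the inequality $X\le K$ persists. We obtain
\begin{equation}
X\le X_1a^{-3\lambda/2}\quad(1\le a\le a_2),\qquad\lambda X\le\sqrt\delta\,\Lambda\quad(a_2\le a<a_3).\label{Xb}
\end{equation}
Hence \emph{the bounds (\ref{sig})--(\ref{UDE}) hold for all $a_2\le a<a_3$}.

The kinetic energy is under control as well. For $a\le a_2$ we use $H\ge\Pi_1a^{-3}/\sqrt6$ and $X_1\le\Pi_1^2/2$ to get
$$
\frac{d\Pi}{d\ln a}\le\frac{\sqrt6\,\lambda}{4}\,\Pi_1a^{6-3\lambda/2},\qquad\mbox{so that}\qquad
\Pi\le\Pi_1\Big(1+\frac{\sqrt6\,\lambda}{6\lambda-24}\Big)<2\Pi_1 .
$$
For $a\ge a_2$, Eq.~(\ref{UDE}) gives $H^2>\Lambda/6$, and Eq.~(\ref{Xb}) then gives $d\dot\phi/d\ln a+3\dot\phi\le\sqrt{3\delta\Lambda/2}$. Integrating, $\dot\phi\le2\Pi_1a^{-3}+\sqrt{\delta\Lambda/6}$, and thus
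\begin{equation}
K\le8K_1a^{-6}+\frac{\delta\Lambda}6\le8\Big(\frac{a_2}{a}\Big)^2\overline\rho+\frac{\delta\Lambda}{6}.\label{Kb}
\end{equation}

\section{Dark matter from fermions}\label{dm}

The gas that holds $z$ in place is also the DM. Today $\overline T/\Lambda=\Omega_m/\Omega_\Lambda\simeq0.46$ \cite{Planck}, so the condition $\overline T\ge0.4\Lambda$ covers the background evolution from $a_2$ to the present. In this range $B\le15.5$ by Eq.~(\ref{sig}), and Eq.~(\ref{pin}) gives
\begin{equation}
0<1-\frac{m_i}{m_{0i}}\le(1-z)+\theta<6\sqrt\delta .\label{mass}
\end{equation}
The masses are thus constant to this accuracy, and $F\overline\rho_f\le\rho_f\le\overline\rho_f$. Once the gas is cold its density falls as $a^{-3}$. Combining Eqs.~(\ref{UDE}), (\ref{Kb}) and (\ref{mass}), we find
\begin{equation}
\left|\frac{3H^2}{\Lambda+\overline\rho_f+\rho_r}-1\right|\le8\Big(\frac{a_2}{a}\Big)^2+6\sqrt\delta\label{main}
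\end{equation}
from the end of kination until today. The first term is the decaying remnant of kination.

The cold gas can also cluster. From Eqs.~(\ref{cs}) and (\ref{pin}) we have $0<c_s^2<\sigma^2\sqrt{\delta/(2B^3)}$. Using $\sigma<B\le15.5$, or else $B>1/2$ and Eq.~(\ref{sig}), we obtain
\begin{equation}
0<c_s^2<\sqrt\delta\;\min\Big[3,\;72\,(\Lambda/\overline T)^2\Big].\label{csb}
\end{equation}
These bounds follow from an algebraic equation, so they apply to the local density and not only to its mean. At high density $\sigma\to0$, and the branch tends to the root $\chi_1$ that Ref.~\cite{GH} used for the DM. Dense and dilute regions therefore belong to one phase, and they have the same pressure $-\Lambda$ up to the error (\ref{UDE}).

The scalar field mediates no appreciable force. At fixed $n$ we have $\partial z/\partial\phi=U_{,\phi z}/D$, with $|U_{,\phi z}|\le\lambda X$ and $z^2D>TB(1+2u)$. Equations (\ref{Tbar}), (\ref{pin}) and (\ref{Xb}) then give $|\partial\ln m/\partial\phi|<4\delta\Lambda/\overline T$.

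Structure formation constrains $\delta$. As $\delta\to0$ at fixed density, $\sigma\to\Lambda/\overline T$ and $u\simeq\sqrt{B/\delta}$, so that
\begin{equation}
c_s^2\simeq\frac{\sqrt\delta}{2}\,\frac{(\Lambda/\overline T)^2}{(\frac12+\Lambda/\overline T)^{3/2}},
\end{equation}
which is $0.54\sqrt\delta$ today. According to Ref.~\cite{Sandvik}, galaxy clustering requires $|d\ln P/d\ln\rho|\lesssim10^{-5}$ for a barotropic unified fluid. In our model this quantity is now about $0.8\sqrt\delta$, so the criterion reads $\delta\lesssim10^{-10}$.

As an example we take
\begin{equation}
k=-b/2\quad(\beta=2/3),\qquad\lambda=60,\qquad\delta=10^{-24},\qquad a_2=e^6 .
\end{equation}
The last value corresponds to converting a fraction $6\times10^{-6}$ of the scalar energy into radiation. About three $e$-folds of kination precede the turning point, so production near the upper end of the window (\ref{window}) gives $N_{kin}\simeq9$ in total. The standard matching of scales \cite{LL} gives the estimate $N\simeq53+N_{kin}/2\simeq58$. With ${\cal P}_R=2.1\times10^{-9}$ and $\Lambda=7.2\times10^{-121}$ \cite{Planck}, Eqs.~(\ref{V}) and (\ref{obs}) yield
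\begin{equation}
V_0\simeq2.1\times10^{-14},\qquad n_s\simeq0.966,\qquad r\simeq7\times10^{-7},\qquad\varepsilon\simeq8.8\times10^{-108},\qquad\xi\simeq1.3\times10^{-107}.
\end{equation}
The spectral index is about $1\sigma$ below the combined Planck, ACT and SPT value $0.9684\pm0.0030$. It is $2.7\sigma$ below the value $0.9728\pm0.0027$ obtained when DESI data are added \cite{SPT}. In terms of the original couplings, the example is realized by $V_1=4V_0$, $V_2=(b-1)V_1$ and $b=1/\xi\simeq8\times10^{106}$.

All our assumptions are met. The conditions (\ref{par}) hold, and Eq.~(\ref{turn}) gives $X_t>10^{97}\Lambda$, so the window (\ref{window}) contains $4\Lambda\le X\le10^{95}\Lambda$. Since $X_1<\Lambda/\varepsilon$, the last condition in Eq.~(\ref{data}) needs only $\ln a_2\ge3.1$. Equations (\ref{loss}) and (\ref{turn}) give $K_1>10^{-28}$ anywhere in the window, so kination ends above $10^7$ GeV, long before nucleosynthesis. The fermion masses and number are free, and we choose them so that the gas is cold and has the observed $\Omega_m$.

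By Eq.~(\ref{Xb}), the field has returned to $y<e^{-47}$ when kination ends. It is back on the plateau, where the energy density without fermions would be $V_0$, and the fermions reduce this by a factor of about $3\times10^{106}$. From nucleosynthesis to the present, $H^2$ agrees with $\Lambda$CDM to better than $10^{-11}$, and the cold gas has $0<c_s^2<3\times10^{-12}$. The branch persists until the universe has expanded by at least a further factor of $3\times10^7$.

\section{Discussion and open questions}\label{conc}

Within the range (\ref{range}), fermions created from the inflationary vacuum can lower the plateau to the DE scale in a stable and causal way only if $-b<k<0$. In that interval, the conditions (\ref{par}) and (\ref{data}) give a solution that does so. It consists of plateau inflation, one reflection from the exponential wall, kination, and a $\Lambda$CDM era described by Eqs.~(\ref{main}) and (\ref{csb}). The question about structure formation raised in Ref.~\cite{GH} is answered at the level of the sound speed, which bounds $k-h$.

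Several things are not achieved. The smallness of $\Lambda/V_0$ is not explained. For $\beta>1/2$ it forces $\xi<\Lambda/(2V_0)$, so $V_2$ must be very close to $bV_1$, and the minimum $V_2/b^2$ of the vacuum potential is itself of order $\Lambda$. This adjustment replaces the large ratio $|k|/b$ of Ref.~\cite{GH}, and the smallness of $\delta$ is a second one. The stable DE phase cannot last forever, since the only limits at zero density are the vacuum and the unstable pole. We have not followed the solution beyond $a_3$. Being so close to $\Lambda$CDM, it also does nothing for the $H_0$ tension.

The main open problems concern quantum effects. Particle production enters only through the data (\ref{data}). Before the fermions are created, the vacuum trajectory crosses $\chi=-k$. This point is regular for the classical bosonic equations, but fermion fluctuations near it are not controlled by the mean field approximation. We have also neglected fermion loops, correlations in the gas, and scalar quanta excited after inflation. A calculation of these effects would show whether the data (\ref{data}) arise from the action alone, and could predict the DM abundance.

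\appendix
\section{The action in the Einstein frame}\label{app}

Varying the measure scalars in Eq.~(\ref{action}) sets the coefficient of $\Phi$ equal to a constant $M^4$ \cite{TMT}. The other field equations are obtained at fixed $\Phi$, and they do not change if $-M^4\Phi$ is added to the Lagrangian. All the equations therefore follow from $S-M^4\int d^4x\,\Phi$, with $\Phi=\chi\sqrt{-g}$ varied as an independent field.

We use the variables of Ref.~\cite{GK06},
\begin{equation}
\tilde e_{a\mu}=\Omega^{1/2}e_{a\mu},\qquad\Omega=e^{\lambda\phi/2}(\chi+b),\qquad
\Psi'_i=e^{-\lambda\phi/8}\,\frac{(\chi+k)^{1/2}}{(\chi+b)^{3/4}}\,\Psi_i ,
\end{equation}
for which $\sqrt{-\tilde g}=\Omega^2\sqrt{-g}$. The connection is independent and is not transformed. The curvature term and the scalar kinetic term therefore become canonical, with no derivatives of $\Omega$. The Dirac kinetic term acquires the factor $e^{\lambda\phi/2}(\chi+k)\Omega^{-3/2}$, which is absorbed by $\Psi'_i$. Derivatives of this real rescaling cancel in the symmetrized expression. The Maxwell term is invariant, and the terms without derivatives are divided by $\Omega^2$. We obtain
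\begin{equation}
S=\int d^4x\sqrt{-\tilde g}\,\Big[-\frac12{\cal R}(\omega,\tilde e)+\frac12\tilde g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}-U(\phi,\chi)+L_{em}+L_{kin}(\Psi')-\sum_im_i(\chi)\overline\Psi{}'_i\Psi'_i\Big],
\end{equation}
with $U$ and $m_i$ given by Eq.~(\ref{Um}). The field $\chi$ appears without derivatives, and its variation gives Eq.~(\ref{con}). Eliminating $\omega$ leaves the Einstein-Cartan contact interaction, which does not depend on $\chi$ and is dropped here as in Ref.~\cite{GH}. In the region $\chi+k<0$, needed only for Eqs.~(\ref{half})--(\ref{nogo}), we follow Ref.~\cite{GH} in using the same equations. On our branch $\chi+k>0$, and the transformation is real.

\end{document}
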